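\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\title[Generalized entropic projections]{Generalized Entropic Projections without Constraint Qualification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
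\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XXo}{\mathcal{X}_o}
\newcommand{\YYo}{\mathcal{Y}_o}
\newcommand{\CCb}{\overline{\CC}}
\newcommand{\CCh}{\widehat{\CC}}
\newcommand{\Ib}{\bar I}
\newcommand{\gs}{\gamma^*}
\newcommand{\lmax}{\lambda_\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\yt}{\br{y,\theta}}
\newcommand{\pc}{\mathrm{P}_C}
\newcommand{\pbc}{\overline{\mathrm{P}}_C}
\newcommand{\Part}[1]{\par\smallskip\noindent$\bullet$\ Proof of #1.}

\begin{document}

\begin{abstract}
The generalized entropic projection on a convex set is the common limit of the
sequences which minimize an entropy on this set. Under integrability and
qualification conditions, L\'eonard represented it by means of a multiplier and
identified it with the measure part of the solutions of an extended problem.
Csisz\'ar and Mat\'u\v{s} obtained the representation without such conditions
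for finitely many moment constraints. We obtain it, together with a Pythagorean
inequality, for any family of measurable constraints and any convex set, as soon
as the infimum is finite. We then prove the identification with a measure part
for every convex set, the extended constraint set being a suitable closure. This
holds for a class of integrands which contains the usual entropies, and outside
this class the equality of the two values fails for some convex set. Two
examples show that the earlier extended constraint set cannot be kept in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The limit in a conditional law of large numbers is typically found by minimizing
an entropy on a convex set. This paper describes that limit when the minimum may
fail to be attained and the constraints have no regularity.

\subsection*{Generalized entropic projections}
Let $R$ be a measure on a space $\ZZ$ and $\gs$ a convex integrand with conjugate
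$\gamma$. We identify a measure $qR$ with its density $q$ and consider the problem
\begin{equation}\label{pc}
 \textsl{minimize } I(q)=\int\gs(q)\,dR\quad
 \textsl{subject to } Tq=\int\theta q\,dR\in C. \tag{$\pc$}
\end{equation}
Here $\theta$ takes its values in the algebraic dual $\XXo$ of a vector space
$\YYo$, and $C\subset\XXo$ is convex. Write $\CC=\{q;\,Tq\in C\}$. When all the
minimizing sequences have the same limit $q_*$, this limit is called the
\emph{generalized projection}. It may lie outside $\CC$.

Its existence and the accompanying Pythagorean inequality go back to Tops\o e
\cite{Top} and Csisz\'ar \cite{Csi84} for the relative entropy, and to Csisz\'ar
\cite{Csi95} for other integrands. The next question is whether $q_*$ has the form
$\gamma'(\br{\omega,\theta})$ predicted by the Lagrange rule.

\subsection*{The extended minimization problem}
L\'eonard \cite{Leo} assumes that the functions $\yt$, $y\in\YYo$, belong to an
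Orlicz space $L$ attached to $\gamma$. For the relative entropy, this means that
each of them has some exponential moment. He extends $I$ to a function $\Ib$ on
the dual space $L'$ and studies
\begin{equation}\label{pbc}
 \textsl{minimize } \Ib(\ell)\quad\textsl{subject to }
 \ell\in\CCb:=\{\ell\in L';\,T\ell\in C\}. \tag{$\pbc$}
\end{equation}
Its solutions have a common absolutely continuous part $q_\diamond$. Theorems 4.7
and 5.6 of \cite{Leo} state that $\inf(\pc)=\inf(\pbc)$ and $q_*=q_\diamond$, which
leads to the representation of $q_*$. They suppose that $\gs$ is superlinear, that
$\CC$ is closed, and that one of two qualifications holds:
\begin{enumerate}
\item[(Q1)] there are finitely many constraints and $\CC$ meets the intrinsic core
of $\dom I$;
\item[(Q2)] $\CC$ has an interior point for the Orlicz norm.
\end{enumerate}
These conditions exclude infinite families of equality constraints, such as
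prescribed marginals.

\subsection*{Other representations}
Csisz\'ar and Mat\'u\v{s} \cite{CM} represent $q_*$ without qualification or
integrability assumption when there are finitely many equality constraints and
the integrand is strictly convex on the positive half-line. Their method rests on
the faces of a finite dimensional cone.

For infinitely many constraints, projections \emph{which are attained} are
described by Csisz\'ar \cite{Csi75} and Broniatowski and Keziou \cite{BK}, among
others. L\'eonard \cite{Leo01,Leo03} characterizes the solutions of the extended
problem without qualification, under integrability assumptions. These results do
not determine $q_*$ in general, since $q_*$ may differ from $q_\diamond$ (Section
\ref{sec-comp}).

Ram, Larsson, Ruf and Ramdas \cite{RLRR} recently proved duality theorems for the
relative entropy, in both arguments, over weak* closures of arbitrary convex sets.
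They work in the dual of the bounded functions. There, every element of finite
entropy relative to $R$ is a measure, so the entropy lost along a minimizing
sequence is not recorded.

\subsection*{Presentation of the results}
Theorem \ref{thm-rep} only requires that $\inf(\pc)$ be finite. There is a set
$\ZZ_0$ on which all the feasible densities coincide. On its complement $\ZZ_1$ we
construct a multiplier $u=\br{\omega,\theta}=\lim_n\br{y_n,\theta}$ such that
\[
 I(q)\ge\inf(\pc)+\int_{\ZZ_1}[\gs(q)+\gamma(u)-uq]\,dR
\]
for every feasible $q$. If $\gs$ is strictly convex, then $q_*=\gamma'(u)$ on
$\ZZ_1$. The number of constraints is arbitrary, $\theta$ is merely measurable,
$C$ need not be closed, and $\gs$ need not be smooth, superlinear or bounded below.
The Pythagorean identity of \cite{CM} is a special case (Corollary \ref{cor-CM}).
We do not extend the description of $\ZZ_1$ by conic cores given there.

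Theorem \ref{thm-ext} shows, with no qualification, closedness or superlinearity,
that $q_*$ is the measure part of every minimizer of $\Ib$ on
\begin{equation}\label{eq-hat}
 \CCh=\bigcup_{k\ge1}\cl\big(\CC\cap\{I\le k\}\big),
\end{equation}
where $\cl$ is the weak* closure in $L'$, and that
$\inf_\CC I=\min_{\CCh}\Ib$. With finitely many constraints, this holds for every
integrand considered in \cite{Leo}. For arbitrary convex sets it holds for the
integrands which we call \emph{tame}. They include the relative, reverse relative
and Fermi--Dirac entropies and all power divergences. Theorem \ref{thm-conv}
shows that tameness is also necessary.

Under (Q1), the minimization on $\CCh$ is the problem \eqref{pbc}. In general it
is not, and the change of constraint set cannot be avoided. Example \ref{ex-two}
shows in particular that (Q2), as it is stated in \cite{Leo}, does not imply
$q_*=q_\diamond$. A corrected form is given in Proposition \ref{prop-Q}.

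\subsection*{Outline of the paper}
Section \ref{sec-set} contains the assumptions and the known facts that we use.
The representation is proved in Section \ref{sec-rep}, and the extended problem is
treated in Section \ref{sec-ext}. Section \ref{sec-cases} is devoted to special
cases. The sets $\CCh$ and $\CCb$ are compared in Section \ref{sec-comp}.

\subsection*{Notation}
Functions on $\ZZ$ are measurable, and relations between functions or subsets of
$\ZZ$ hold $R$-almost everywhere. The variable $z$ is usually omitted. We write
$I_\gamma(g)=\int\gamma(g)\,dR$, and $\iota_A$ is the function equal to $0$ on $A$
and to $+\infty$ elsewhere.

\section{Minimizing entropy under arbitrary constraints}\label{sec-set}

\subsection{The assumptions}
Let $\MM$ be the space of real functions $q$ such that $\yt q$ is integrable for
every $y\in\YYo$. If $q\in\MM$ and $|q'|\le|q|$, then $q'\in\MM$. Define
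$T:\MM\to\XXo$ by $\br{y,Tq}=\int\yt q\,dR$. We set $I(q)=+\infty$ when the
positive part of $\gs(q)$ is not integrable, and we put
\[
 \CC=\{q\in\MM;\,Tq\in C\},\qquad \FF=\CC\cap\{I<\infty\},\qquad I_*=\inf_\CC I.
\]

\noindent\textbf{Assumptions (H).}
\begin{itemize}
\item[(H$_R$)] The measure $R$ is $\sigma$-finite and complete.
\item[(H$_{\gs}$)] The function $\gs:\ZZ\times\R\to(-\infty,+\infty]$ is jointly
measurable. Each $\gs_z$ is convex and lower semicontinuous, and its domain $D_z$
has a nonempty interior.
\item[(H$_\theta$)] The function $\yt$ is measurable for each $y\in\YYo$.
\item[(H$_C$)] The set $C$ is convex and $I_*$ is finite.
\end{itemize}

Under (H), the set $\FF$ is convex and $\gs(q)\in L_1$ for all $q\in\FF$. We fix
an element $q_0\in\FF$ and an integrable function $h_0>0$. Minimizing sequences
are taken in $\FF$.

Since $\gs_z$ is continuous on $D_z$, we have
$\gamma_z(s)=\sup_{r\in\mathbb Q}\{sr-\gs_z(r)\}$. The gap in Young's inequality is
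\[
 \Delta_z(t,s)=\gs_z(t)+\gamma_z(s)-st\in[0,\infty].
\]
Suppose that $\gs_z$ is strictly convex on $D_z$ and that $\gamma_z(s)<\infty$.
Then all the sequences $(t_n)$ with $\Delta_z(t_n,s)\to0$ have the same limit in
$[-\infty,+\infty]$, which we denote by $\gamma_z'(s)$. It is finite exactly when
$s\in\inter\dom\gamma_z$, and it is then the derivative of $\gamma_z$ at $s$
\cite[Theorems 26.1 and 26.3]{Roc70}.

\subsection{The free and frozen sets}

\begin{definition}
A \emph{margin} of $q\in\FF$ is a function $w\ge0$ in $\MM$ such that
$I(q+w)<\infty$ and $I(q-w)<\infty$. The \emph{free set} $\ZZ_1$ is the essential
union of the sets $\{w>0\}$, where $w$ runs through the margins of all the
elements of $\FF$. The \emph{frozen set} is $\ZZ_0=\ZZ\setminus\ZZ_1$.
\end{definition}

\begin{lemma}\label{lem-frozen}
All the elements of $\FF$ are equal to $q_0$ on $\ZZ_0$. If $\MM$ contains a
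strictly positive function, or if $D_z\subset[0,\infty)$ for all $z$, then $\ZZ_1$
is the essential union of the sets $\{q\in\inter D\}$, $q\in\FF$.
\end{lemma}

\begin{proof}
The first assertion holds because $|q-q_0|/2$ is a margin of $(q+q_0)/2$.

If $w$ is a margin of $q$, then $\{w>0\}\subset\{q\in\inter D\}$. Conversely, take
$q\in\FF$. Let $f$ be a strictly positive function of $\MM$ in the first case, and
$f=q$ in the second. On $\{q\in\inter D\}$ put $w=2^{-n}f$, where $n=n(z)\ge0$ is
the first integer such that $\gs(q\pm2^{-n}f)\le\gs(q)+h_0$ for both signs. Put
$w=0$ elsewhere. Then $w$ is a margin of $q$.
\end{proof}

\subsection{Orlicz spaces and the extended entropy}
The following assumptions on $R$ and $\gs$ are those of \cite{Leo}. They are not
used before Section \ref{sec-ext}.

\medskip\noindent\textbf{Assumptions (A).} In addition to (H$_R$) and
(H$_{\gs}$), the measure $R$ is bounded, each $\gs_z$ is strictly convex and
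nonnegative and vanishes at a point $m(z)\in\inter D_z$, and
$I((1\pm a)m)<\infty$ for some $a>0$.

\medskip
Put $\lambda(s)=\gamma(s)-ms$ and $\lmax(s)=\max(\lambda(s),\lambda(-s))$. Let $L$
be the space of all $g$ such that $\lmax(ag)\in L_1$ for some $a>0$, with the
Luxemburg norm. Let $E$ be the subspace where this holds for all $a>0$, and let
$L_*$ be the Orlicz space of $\lmax^*$. The space $L$ contains a strictly positive
function $w_0$, and $\dom I\subset L_*$. The set
\[
 G=\{g\in L;\,I_\gamma(g)<\infty\}
\]
contains the unit ball of $L$, and $\gamma(g)\in L_1$ for $g\in G$. We use two
known facts, see \cite{Roc68,Koz} and \cite[Section 2]{Leo}.
\begin{itemize}
\item[(F1)] Each $\ell\in L'$ is uniquely written $\ell=\ell^a+\ell^s$ with
$\ell^a\in L_*$ and $\ell^s$ singular. For every $g\in L$ there are sets
$S_n\uparrow\ZZ$ such that $\br{g\1_{S_n},\ell^s}=0$. If $\lmax$ is finite, then
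$\ell^s$ vanishes on $E$.
\item[(F2)] The functions $I$ on $L_*$ and $I_\gamma$ on $L$ are conjugate to each
other. The conjugate of $I_\gamma$ on $L'$ is
\[
 \Ib(\ell)=I(\ell^a)+I^s(\ell^s),\qquad I^s(\ell^s)=\sup_{g\in G}\br{g,\ell^s}.
\]
\end{itemize}
The space $L'$ carries the topology $\sigma(L',L)$. By (F2), $\Ib$ is the lower
semicontinuous envelope of $I$, extended by $+\infty$ outside $L_*$.

\subsection{Two classical tools}
\begin{itemize}
\item[(F3)] (Minimax theorem \cite{Fan}.) Let $U$ be a compact convex set, $Y$ a
convex set, and $\Lambda:U\times Y\to\R$ a function which is convex and lower
semicontinuous in the first variable and concave in the second. Then
$\sup_Y\min_U\Lambda=\min_U\sup_Y\Lambda$.
\item[(F4)] (Yosida--Hewitt decomposition \cite{YH}.) If $R(S)<\infty$ and
$\xi\in L_\infty(S)'$, there are $u\in L_1(S)$ and sets $S^k\uparrow S$ such that
$\br{f,\xi}=\int fu\,dR$ for every $k$ and every bounded $f$ vanishing outside $S^k$.
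\end{itemize}

\section{Representation of the generalized projection}\label{sec-rep}

\subsection{Statement of the result}
As in \cite{CM}, the generalized projection is understood as a limit for the
local convergence in measure, that is, convergence in measure on each set of
finite measure. Convergence in variation is obtained in Lemma \ref{lem-conv}.

\begin{theorem}[Representation]\label{thm-rep}
Assume \emph{(H)} and let $(q_n)_{n\ge1}$ be a minimizing sequence. There exist a
linear form $\omega$ on $\XXo$ and a sequence $(y_n)$ in $\YYo$ such that
\[
 \br{y_n,\theta}\longrightarrow u:=\br{\omega,\theta}\quad\text{a.e. on }\ZZ_1
\]
and the following statements hold.
\begin{enumerate}[(a)]
\item For every $q\in\FF$,
\begin{equation}\label{eq-pyth}
 I(q)\ge I_*+\int_{\ZZ_1}\Delta(q,u)\,dR.
\end{equation}
\item Suppose that each $\gs_z$ is strictly convex. Then every minimizing sequence
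converges locally in measure, with values in $[-\infty,+\infty]$, to
\begin{equation}\label{eq-rep}
 q_*=\gamma'(\br{\omega,\theta})\ \text{ on }\ZZ_1,\qquad q_*=q_0\ \text{ on }\ZZ_0.
\end{equation}
Hence a finite generalized projection exists if and only if
$u\in\inter\dom\gamma$ on $\ZZ_1$.
\item If $C$ is $\sigma(\XXo,\YYo)$-closed, then
$\br{y_n,Tq_n}-\inf_{x\in C}\br{y_n,x}\to0$.
\item In the situation of \emph{(b)}, suppose that $q_*$ is finite and that $\MM$
contains a strictly positive function. Then $q_*=\lim_n\gamma'(\br{y_n,\theta})$
a.e. on the whole of $\ZZ$.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Statement (a) is a dual attainment result. For any real function $v$,
\[
 \inf_{q\in\FF}\int_{\ZZ_1}[vq-\gamma(v)]\,dR+\int_{\ZZ_0}\gs(q_0)\,dR\le I_*
\]
by Young's inequality, and \eqref{eq-pyth} says that $v=u$ gives equality. The
proof of (b) shows that every such maximizer yields the same $q_*$.
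\item If the minimum is attained, take $q_n=q_*$ and $\hat x=Tq_*$. Then (c) is an
asymptotic form of the supporting hyperplane property of a dominating point, see
\cite[Section 6]{Leo}.
\end{enumerate}
\end{remarks}

The usual dual problem cannot produce the $y_n$: in Example \ref{ex-inf} they
must satisfy $I_\gamma(\br{y_n,\theta})=+\infty$ for large $n$. We therefore
dualize the restrictions of \eqref{pc} to order intervals, where there is no gap.
We then keep the countably additive part of a weak* limit of the approximate
multipliers. This last device is due to Bukhvalov and Lozanovskii \cite{BL}.
Beiglb\"ock, L\'eonard and Schachermayer use a related localization, with the same
device, for the transport problem \cite[Section 2]{BLS}.

\subsection{Preliminary lemmas}
A \emph{box} $B=[a,b]$ is a pair of functions $a\le q_0\le b$ in $\MM$ such that
$\sup_{a(z)\le t\le b(z)}|\gs_z(t)|$ is dominated by an integrable function. We
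write $q\in B$ when $a\le q\le b$. The pointwise union of two boxes is a box,
because both contain $q_0$. Put
\[
 \gamma_B(z,s)=\max_{a(z)\le t\le b(z)}\{st-\gs_z(t)\},\qquad
 \Delta_B(t,s)=\gs(t)+\gamma_B(s)-st.
\]
The function $\gamma_B$ is finite, measurable in $z$, convex and continuous in
$s$, and it increases with $B$. If $q\in B$, then $\Delta_B(q,s)\ge0$. For each
$y\in\YYo$, the function $\gamma_B(\yt)$ is integrable.

\begin{lemma}\label{lem-box}\
\begin{enumerate}[(a)]
\item If $w$ is a margin of $q\in\FF$, for instance $w=0$, then some box contains
$q+w$ and $q-w$.
\item There is an increasing sequence of boxes $B_n$ such that, for a.e.
$z\in\ZZ_1$, each rational point of $D_z$ belongs to $B_n(z)$ for large $n$. If
$\MM$ contains a strictly positive function, this can be achieved for a.e. $z\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite convex function $\varphi$ on an interval $[a,b]$ with midpoint $c$
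satisfies
\begin{equation}\label{eq-mid}
 \sup_{[a,b]}|\varphi|\le|\varphi(a)|+|\varphi(b)|+2|\varphi(c)|.
\end{equation}
Indeed, $\varphi\le\max(\varphi(a),\varphi(b))$ and
$\varphi(t)\ge2\varphi(c)-\varphi(2c-t)$.

\Part{(a)} The functions $\gs(q)$, $\gs(q_0)$ and $\gs((q+q_0)/2)$ are integrable.
So are $\gs(q\pm w)$, because $\gs(q\pm w)\ge2\gs(q)-\gs(q\mp w)$. By
\eqref{eq-mid}, the union of $[q-w,q+w]$ with the segment between $q_0$ and $q$ is
a box.

\Part{(b)} Choose countably many $w_j\ge0$ in $\MM$ such that the sets $\{w_j>0\}$
cover $\ZZ_1$, or $\ZZ$ in the second case. For $r\in\mathbb Q$ and integers
$j,k$, let
\[
 S=\big\{|r-q_0|\le kw_j,\ |\gs(r)|+|\gs((r+q_0)/2)|\le kh_0\big\}.
\]
By \eqref{eq-mid}, the segment between $q_0$ and $q_0+(r-q_0)\1_S$ is a box.
Enumerate these boxes and let $B_n$ be the union of the first $n$.
\end{proof}

If $C$ is $\sigma(\XXo,\YYo)$-closed, let $\mathcal K=\{C\}$. Otherwise let
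$\mathcal K$ be the family of convex hulls of nonempty finite subsets of $C$. In
both cases $\mathcal K$ is a directed family of closed convex sets with union $C$.
An \emph{index} is a triple $\alpha=(B,K,\eps)$, where $B$ is a box,
$K\in\mathcal K$ and $\eps>0$. The indices are directed by letting $B$ and $K$
increase and $\eps$ decrease. Define
\[
 Y_\alpha=\Big\{y\in\YYo;\ \inf_{x\in K}\br{y,x}-\int\gamma_B(\yt)\,dR\ge I_*-\eps\Big\}.
\]
These sets are convex and decrease as $\alpha$ increases. If $y\in Y_\alpha$,
$q\in B$ and $Tq\in K$, the definition gives
\begin{equation}\label{eq-basic}
 \int\Delta_B(q,\yt)\,dR+\Big[\br{y,Tq}-\inf_{x\in K}\br{y,x}\Big]\le I(q)-I_*+\eps,
\end{equation}
and both terms on the left are nonnegative.

\begin{lemma}\label{lem-nonempty}
Every set $Y_\alpha$ is nonempty.
\end{lemma}

\begin{proof}
Let $B=[a,b]$. The set $U=\{\phi\in L_2(h_0R);\,0\le\phi\le1\}$ is convex and
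weakly compact. For $\phi\in U$, put $r_\phi=a+\phi(b-a)\in\MM$. Let $Y$ be the
convex cone of all $y\in\YYo$ which are bounded below on $K$, and define
\[
 \Lambda(\phi,y)=I(r_\phi)+\inf_{x\in K}\br{y,x}-\br{y,Tr_\phi},\qquad
 \phi\in U,\ y\in Y.
\]
This function is finite, concave in $y$ and convex in $\phi$. By dominated
convergence it is norm continuous in $\phi\in U$, hence weakly lower
semicontinuous.

Since $K$ is closed and convex, $\sup_y\Lambda(\phi,y)$ equals $I(r_\phi)$ if
$Tr_\phi\in K$, and $+\infty$ otherwise. It is therefore at least $I_*$. By (F3),
some $y$ satisfies $\min_\phi\Lambda(\phi,y)\ge I_*-\eps$. Finally,
\[
 \min_\phi\Lambda(\phi,y)=\inf_{x\in K}\br{y,x}-\int\gamma_B(\yt)\,dR.
\]
To see this, take for $\phi(z)$ the best of the first $n$ rationals of $[0,1]$,
and let $n\to\infty$ by dominated convergence. Thus $y\in Y_\alpha$.
\end{proof}

\begin{lemma}\label{lem-limit}
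There is a real function $u$ on $\ZZ_1$ with the following property. For every
sequence of indices $(\alpha_n)$, one can find $y_n\in Y_{\alpha_n}$ such that
$\br{y_n,\theta}\to u$ a.e. on $\ZZ_1$.
\end{lemma}

\begin{proof}
Pick $y_\alpha\in Y_\alpha$ for each $\alpha$ and put
$v_\alpha=\br{y_\alpha,\theta}$. Let $\mathcal U$ be an ultrafilter on the indices
which contains all the tails $\{\alpha;\,\alpha\ge\alpha'\}$.

Let $w$ be a margin of $q\in\FF$. By Lemma \ref{lem-box}-(a), for all large
$\alpha=(B,K,\eps)$ we have $q\pm w\in B$, $Tq\in K$ and $\eps\le1$. From
$\gamma_B(s)\ge s(q\pm w)-\gs(q\pm w)$ we obtain
\[
 w|v_\alpha|\le\Delta_B(q,v_\alpha)+\max_\pm\gs(q\pm w)-\gs(q).
\]
By \eqref{eq-basic}, $\int w|v_\alpha|\,dR$ is bounded on a tail. Countably many
sets of the form $\{w\ge1/k\}$ cover $\ZZ_1$. Hence $\ZZ_1$ has a countable
partition into sets $S$ of finite measure such that $(v_\alpha)$ is bounded in
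$L_1(S)$ on a tail depending on $S$.

On each $S$, the net $(v_\alpha)$ has a weak* limit in $L_\infty(S)'$ along
$\mathcal U$. Apply (F4) to these limits and glue the resulting densities. This
gives a real function $u$ on $\ZZ_1$ and sets $S_n\uparrow\ZZ_1$ such that, for
each $n$, $v_\alpha\to u$ weakly in $L_1(S_n)$ along $\mathcal U$.

Now let $(\alpha_n)$ be given. The convex set $Y_{\alpha_n}$ contains $y_\alpha$
for all $\alpha\ge\alpha_n$. By Mazur's theorem it contains some $y_n$ with
$\int_{S_n}|\br{y_n,\theta}-u|\,dR\le2^{-n}$. These bounds are summable, so
$\br{y_n,\theta}\to u$ a.e. on $\ZZ_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rep}}
Let $u$ be given by Lemma \ref{lem-limit}. Choose $q_n'\in\FF$ with
$I(q_n')\le I_*+2^{-n}$. Enlarge the boxes $B_n$ of Lemma \ref{lem-box}-(b),
keeping them increasing, so that $q_n,q_n'\in B_n$. Take $K_n\in\mathcal K$
containing $Tq_n$ and $Tq_n'$. Let $(y_n)$ be the sequence provided by Lemma
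\ref{lem-limit} for $\alpha_n=(B_n,K_n,2^{-n})$.

The points $x\in\XXo$ at which $\br{y_n,x}$ converges form a vector subspace, on
which the limit is linear. Let $\omega$ be any linear extension of this limit to
$\XXo$. Then $\br{\omega,\theta}=u$ a.e. on $\ZZ_1$.

\Part{(a)} Let $q\in\FF$. Take a box $B\ni q$ and a set $K\in\mathcal K$
containing $Tq$. Apply Lemma \ref{lem-limit} again, now to the indices
$(B,K,1/n)$; the limit is the same function $u$. By \eqref{eq-basic}, the
continuity of $\gamma_B$ and Fatou's lemma,
\[
 \int_{\ZZ_1}\Delta_B(q,u)\,dR\le I(q)-I_*.
\]
This also holds for the boxes $B\cup B_k$, and
$\gamma_{B\cup B_k}\uparrow\gamma$ on $\ZZ_1$. Monotone convergence gives
\eqref{eq-pyth}.

\Part{(b)} Let $(p_n)$ be any minimizing sequence. It equals $q_0$ on $\ZZ_0$. By
(a), $\gamma(u)$ is finite on $\ZZ_1$ and $\Delta(p_n,u)\to0$ in $L_1(\ZZ_1)$.
Every subsequence thus has a further subsequence along which $\Delta(p_n,u)\to0$
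a.e. on $\ZZ_1$. Along it, $p_n\to\gamma'(u)$ a.e. on $\ZZ_1$.

\Part{(c)} Here $K_n=C$. Apply \eqref{eq-basic} with $y=y_n$ and $q=q_n$.

\Part{(d)} Put $v_n=\br{y_n,\theta}$. On $\ZZ_1$ the claim follows from the
continuity of $\gamma'$ on $\inter\dom\gamma$. On $\ZZ_0$, inequality
\eqref{eq-basic} with $q=q_n'$ gives
$\int_{\ZZ_0}\Delta_{B_n}(q_0,v_n)\,dR\le2^{1-n}$, so that
$\Delta_{B_n}(q_0,v_n)\to0$ a.e. By Lemma \ref{lem-frozen}, for a.e. $z\in\ZZ_0$
the point $q_0(z)$ is an endpoint of $D_z$, say the left one. Let $r\in\inter D_z$
be rational. For large $n$ we have $r\in B_n(z)$, and then
\[
 v_n(r-q_0)\le\gs(r)-\gs(q_0)+\Delta_{B_n}(q_0,v_n).
\]
By strict convexity, $\limsup_nv_n$ is strictly smaller than the left derivative
of $\gs$ at $r$. Hence, for large $n$, $\gamma'(v_n)$ is defined and lies in
$[q_0,r]$. Let $r$ decrease to $q_0$. \qed

\section{Minimizing sequences and the extended problem}\label{sec-ext}

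In this section (A) is assumed, and $\CC$ is any convex subset of $L_*$ which
meets $\dom I$. As before, $\FF=\CC\cap\dom I$ and $I_*=\inf_\CC I$.

Theorem \ref{thm-rep} applies to every such set. Indeed, let $\YYo$ consist of the
real functions whose class is in $L$, let $\theta(z)$ be the evaluation at $z$,
and put $C=T\CC$. Then $L_*\subset\MM$ by H\"older's inequality, and $T$ is
injective because $w_0\sign q\in L$ for every $q$. So the constraint set defined
by $C$ is $\CC$.

\subsection{Statements of the results}
The next condition does not involve the constraints. It asks that each tangent
functional of $I$ be dominated by a continuous one, up to a small multiple of $I$.

\begin{definition}[Tame integrand]\label{def-tame}
The integrand $\gs$ is \emph{tame} if the following holds. For all real functions
$p,u$ with $I(p)<\infty$ and $u\in\partial\gs(p)$, and for all $\eps>0$, there
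exist $g\in G$ and $h\in L_1$ such that, for a.e. $z$,
\begin{equation}\label{eq-tame}
 ut-\gamma(u)\le gt+\eps\gs(t)+h\qquad\text{for all }t\in D_z.
\end{equation}
It is \emph{strongly tame} if this is also true for $\eps=0$.
\end{definition}

Recall that $\CCh$ is defined in \eqref{eq-hat}.

\begin{theorem}[The generalized projection as a measure part]\label{thm-ext}
Assume \emph{(A)} and one of the following conditions:
\begin{enumerate}
\item $\CC=\{q\in L_*;\,\int\theta q\,dR\in C\}$, where $\theta\in L^d$ and
$C\subset\R^d$ is convex;
\item $\gs$ is tame.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item We have $\inf_\CC I=\min_{\CCh}\Ib$. Every minimizing sequence of $I$ on
$\CC$ has cluster points in $L'$, and all of them minimize $\Ib$ on $\CCh$.
\item Every minimizer $\ell$ of $\Ib$ on $\CCh$ satisfies
\[
 \ell^a=q_*\qquad\text{and}\qquad I^s(\ell^s)=\inf_\CC I-I(q_*).
\]
\item The lower semicontinuous envelope of $I+\iota_\CC$ on $L'$ is
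$\Ib+\iota_{\CCh}$.
\item Under \emph{(1)}, or if $\gs$ is strongly tame, then
$\CCh=(\cl\FF)\cap\dom\Ib$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tameness is necessary]\label{thm-conv}
Assume \emph{(A)}. If $\inf_\CC I=\inf_{\CCh}\Ib$ for every nonempty convex set
$\CC\subset\dom I$, then $\gs$ is tame.
\end{theorem}

\begin{proposition}\label{prop-tame}
Under \emph{(A)}, the integrand is strongly tame in each of the following cases:
\begin{enumerate}[(i)]
\item $\dom I$ is stable under multiplication by positive constants, and either
$D_z\subset[0,\infty)$ for all $z$, or $\gs_z$ is even for all $z$;
\item $z\mapsto\sup_{D_z}\gs_z$ is integrable.
\end{enumerate}
\end{proposition}

Case (i) covers the relative entropy, the reverse relative entropy, all the power
divergences $\gs(t)=(t^r-rt+r-1)/(r^2-r)$ on the positive half-line, and
$\gs(t)=|t|^r/r$ with $r>1$. Case (ii) covers the Fermi--Dirac entropy.

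\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-conv}
Under \emph{(A)}, the sets $\{I\le k\}$ are bounded in $L'$. The function $q_*$ is
finite and $I(q_*)\le I_*$. Every minimizing sequence satisfies
$\int|g|\,|q_n-q_*|\,dR\to0$ for all $g\in E$. In particular, it converges in
variation if $\1\in E$.
\end{lemma}

\begin{proof}
Since $\gs\ge0$ and $\gs_z(t)\to\infty$ as $|t|\to\infty$, Theorem
\ref{thm-rep}-(b) and Fatou's lemma show that $q_*$ is finite and $I(q_*)\le I_*$.
Young's inequality gives
\[
 N|g|\,|q-m|\le\gs(q)+\lmax(Ng),\qquad N>0.
\]
With $N=1$ and $g$ in the unit ball of $L$, this proves the boundedness. With
$g\in E$ and $N$ large, it shows that $(gq_n)$ is uniformly integrable. We conclude
by Vitali's theorem.
\end{proof}

The main step is to carry \eqref{eq-pyth} over to $L'$.

\begin{lemma}\label{lem-extpyth}
Under the hypotheses of Theorem \ref{thm-ext}, let $u$ and $\ZZ_1$ be given by
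Theorem \ref{thm-rep}, applied in case \emph{(1)} with the given $\theta$. Then
every $\ell\in\CCh$ satisfies $\ell^a=q_0$ on $\ZZ_0$ and
\begin{equation}\label{eq-extpyth}
 \Ib(\ell)\ge I_*+\int_{\ZZ_1}\Delta(\ell^a,u)\,dR.
\end{equation}
Under \emph{(1)}, or if $\gs$ is strongly tame, this holds for every
$\ell\in\cl\FF$.
\end{lemma}

\begin{proof}
Let $\ell\in\cl\FF$. By Lemma \ref{lem-frozen}, $\br{f,\ell-q_0}=0$ for every
$f\in L$ vanishing on $\ZZ_1$. Take $f=w_0\sign(\ell^a-q_0)\1_{\ZZ_0}$, and sets
$S_n\uparrow\ZZ$ with $\br{f\1_{S_n},\ell^s}=0$. Testing with $f\1_{S_n}$ gives
$\int_{\ZZ_0\cap S_n}w_0|\ell^a-q_0|\,dR=0$. Hence $\ell^a=q_0$ on $\ZZ_0$.

Fix $\eps>0$. We first check that \eqref{eq-tame} holds on $\ZZ_1$ for our $u$. In
case (2), apply Definition \ref{def-tame} to the pair equal to $(q_*,u)$ on
$\ZZ_1$ and to $(m,0)$ on $\ZZ_0$. In case (1), we have $\omega\in\R^d$, so
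$u\in L$, and $\gamma(u)$ is integrable on $\ZZ_1$ by \eqref{eq-pyth}. Then
$g=u\1_{\ZZ_1}$ and $h=|\gamma(g)|$ satisfy \eqref{eq-tame} on $\ZZ_1$ without the
term $\eps\gs$.

By (F2), there is $g_0\in G$ with $\int\Delta(q_0,g_0)\,dR\le\eps$. The sets
\[
 A_n=\ZZ_1\cap\{|u|\le nw_0,\ |\gamma(u)|\le n\}
\]
increase to $\ZZ_1$, and
\[
 g_n=u\1_{A_n}+g\1_{\ZZ_1\setminus A_n}+g_0\1_{\ZZ_0}
\]
belongs to $G$. For $q\in\FF$, inequalities \eqref{eq-pyth} and \eqref{eq-tame} give
\begin{align*}
 I_*&\le\int_{\ZZ_1}[uq-\gamma(u)]\,dR+\int_{\ZZ_0}\gs(q_0)\,dR\\
 &\le\br{g_n,q}-I_\gamma(g_n)+\eps I(q)+\eps
   +\int_{\ZZ_1\setminus A_n}[h+\gamma(g)]\,dR.
\end{align*}
The last integral does not depend on $q$ and is at most $\eps$ for large $n$. For
such $n$ and for $\ell\in\cl(\CC\cap\{I\le k\})$, we obtain by continuity
\[
 \br{g_n,\ell}-I_\gamma(g_n)\ge I_*-(k+2)\eps.
\]
Since $I^s(\ell^s)\ge\br{g_n,\ell^s}$, it follows that
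\begin{align*}
 \Ib(\ell)&\ge\br{g_n,\ell}-I_\gamma(g_n)+\int\Delta(\ell^a,g_n)\,dR\\
 &\ge I_*-(k+2)\eps+\int_{A_n}\Delta(\ell^a,u)\,dR.
\end{align*}
Let $n\to\infty$ and then $\eps\to0$. Under (1), or if $\gs$ is strongly tame, the
term $\eps I(q)$ is absent, so the argument applies to every $\ell\in\cl\FF$.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem \ref{thm-ext}]\
\Part{(a) and (b)} By Lemma \ref{lem-conv}, a minimizing sequence is bounded in
$L'$, so it has cluster points. Each of them lies in $\CCh$ and satisfies
$\Ib\le I_*$ by lower semicontinuity. By \eqref{eq-extpyth}, $\Ib\ge I_*$ on
$\CCh$. This proves (a).

If $\ell$ is a minimizer, Lemma \ref{lem-extpyth} gives $\Delta(\ell^a,u)=0$ on
$\ZZ_1$ and $\ell^a=q_0$ on $\ZZ_0$. So $\ell^a=q_*$ by \eqref{eq-rep}, and the
value of $I^s(\ell^s)$ follows from (F2).

\Part{(c) and (d)} The envelope is $\Phi(\ell)=\sup_W\inf_{\CC\cap W}I$, where $W$
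runs through the finite intersections of open half-spaces containing $\ell$. We
have $\Phi\ge\Ib$, and $\dom\Phi=\CCh$ by definition of $\CCh$. If $\ell\in\CCh$,
then $\ell\in\widehat{\CC\cap W}$. The set $\CC\cap W$ again satisfies the
hypotheses of the theorem, so Lemma \ref{lem-extpyth} gives
$\inf_{\CC\cap W}I\le\Ib(\ell)$. Hence $\Phi(\ell)\le\Ib(\ell)$, which proves (c).

Under the hypotheses of (d), the same argument gives $\Phi\le\Ib$ on $\cl\FF$.
Therefore $(\cl\FF)\cap\dom\Ib\subset\dom\Phi=\CCh$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
Let $p,u,\eps$ be as in Definition \ref{def-tame}, and put $k=I(p)+1$. For
$q\in\dom I$ define
\[
 J(q)=\int[uq-\gamma(u)]\,dR\in[-\infty,I(q)].
\]
The function $J$ preserves convex combinations, and $J(p)=I(p)$. Consider the
convex subsets of $L'\times\R$
\[
 K=\{(q,c);\,I(q)\le k,\ c\le J(q)\},\qquad K'=\{(\ell,c);\,c\ge\Ib(\ell)+\eps\}.
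\]

We claim that $0$ is not in the closure of $K'-K$. Otherwise there are nets
$(q_i,c_i)\in K$ and $(\ell_i,c_i')\in K'$ whose difference tends to $0$. The $q_i$
are bounded, $c_i\le k$ and $c_i'\ge0$. So, along a subnet, both nets converge to a
point $(\ell,c)$ of the closed set $K'$. For large $i$, $q_i$ belongs to the convex
set $\CC=\{I\le k,\ J\ge c-\eps/2\}$, and thus $\ell\in\CCh$. The hypothesis gives
$\Ib(\ell)\ge\inf_\CC I\ge c-\eps/2$. This contradicts $(\ell,c)\in K'$.

Hence there is $(g,\mu)\in L\times\R$ such that
\[
 \sup_{(q,c)\in K}\{\mu c-\br{g,q}\}<\inf_{(\ell,c)\in K'}\{\mu c-\br{g,\ell}\}.
\]
The points $(p,I(p))\in K$ and $(p,I(p)+\eps)\in K'$ show that $\mu>0$, and we take
$\mu=1$. By (F2), the right-hand side is at most $\eps-I_\gamma(g)$. So $g\in G$ and
\[
 \Psi(q):=J(q)-\br{g,q}+I_\gamma(g)\le\eps\qquad\text{whenever }I(q)\le k.
\]
Moreover $\Psi(p)\ge0$ by Young's inequality. Given $q\in\dom I$, let
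$\delta=1/(1+I(q))$. Then $I((1-\delta)p+\delta q)\le k$, so
$\delta\Psi(q)\le\eps$. This means that $\Psi(q)\le\eps+\eps I(q)$. With
\[
 \psi(t)=ut-\gamma(u)-gt-\eps\gs(t),
\]
we have shown that $\int\psi(q)\,dR$ is bounded above on $\dom I$.

Enumerate the rationals as $(r_i)$. Let $p_n(z)$ maximize $\psi_z$ among $p(z)$
and those $r_i$, $i\le n$, for which $\gs_z(r_i)\le n$. Then $p_n\in\dom I$, the
function $\psi(p)$ is integrable, and
$\psi(p)\le\psi(p_n)\uparrow h:=\sup_{t\in D}\psi(t)$. By monotone convergence
$h\in L_1$. This is \eqref{eq-tame}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tame}]
In case (ii), take $g=0$ and $h=\sup_D\gs$.

In case (i), the subgradient inequality at the points $2p$ and $p/2$ gives
$|up|\le\gs(2p)+2\gs(p/2)$. So $\gamma(u)=up-\gs(p)$ is integrable. Put
$h=|\gamma(u)|$. If $\gs$ is even, then $\lmax=\gamma$ and we take $g=u$.

If $D\subset[0,\infty)$, then for $s\ge0$ we have $\lambda(s)\le\gamma(s)$ and
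$\lambda(-s)\le ms\le\gamma(s)$. Hence $\lmax(u_+)\le h$, and $g=u_+$ belongs to
$G$. Inequality \eqref{eq-tame} holds with $\eps=0$, because $ut\le u_+t$ for
$t\ge0$.
\end{proof}

\begin{example}[An integrand which is not tame]
Take $\ZZ=[0,\infty)$ and $R(dz)=e^{-z}(1+z^3)^{-1}dz$, as in Csisz\'ar's example
recalled in \cite[Section 5]{Leo}. Let $\gamma(s)=e^{s^2}-1$ for $s\ge0$ and
$\gamma(s)=e^{|s|}-1-|s|$ for $s\le0$. Then (A) holds with $m=0$, and $\gs$ is
superlinear.

For $u=-z$ and $p=\gamma'(u)$, both $\gamma(u)$ and $\gs(p)=(z-1)e^z+1$ are
integrable. Suppose that \eqref{eq-tame} holds with $\eps=1/4$. Maximizing in $t$
gives $\gamma(4(u-g))\le4(h+\gamma(u))$, so $e^{4(z+g)}\in L_1$. As $g\in L$, we
also have $e^{-4g}\in L_1$. The Cauchy--Schwarz inequality then gives
$e^{2z}\in L_1$, which is false.
\end{example}

\section{Some special cases}\label{sec-cases}

\subsection{Relative entropy}
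Let $R$ be a probability measure and $\gs(t)=t\log t-t+1$ on $[0,\infty)$. Then
$L$ is the space of functions having some exponential moment.

\begin{corollary}\
\begin{enumerate}[(a)]
\item Let $\theta$ satisfy \emph{(H$_\theta$)} and let $C$ be convex. Suppose that
the set $\FF$ of probability densities $q\in\MM$ with $Tq\in C$ and $I(q)<\infty$
is nonempty. Let $\ZZ_1$ be the essential union of the sets $\{q>0\}$, $q\in\FF$.
Then the generalized projection of $R$ is
\[
 \frac{\1_{\ZZ_1}e^{\br{\omega,\theta}}}{\int_{\ZZ_1}e^{\br{\omega,\theta}}\,dR}\,R,
\]
where $\br{\omega,\theta}$ is an a.e. limit on $\ZZ_1$ of functions $\br{y_n,\theta}$.
\item For every nonempty convex set $\CC$ of probability densities of finite
entropy, $\inf_\CC I=\min_{\cl\CC}\Ib$. The absolutely continuous part of each
minimizer is the generalized projection of $R$ on $\CC$.
\end{enumerate}
\end{corollary}

\begin{proof}
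For (a), apply Theorem \ref{thm-rep} and Lemma \ref{lem-frozen} to $(1,\theta)$
and $\{1\}\times C$. The limit has unit mass by Lemma \ref{lem-conv}. Statement
(b) follows from Theorem \ref{thm-ext} and Proposition \ref{prop-tame}.
\end{proof}

\subsection{Moment constraints}
With finitely many equality constraints we recover the generalized Pythagorean
identity of \cite{CM}, now for every integrand satisfying (H$_{\gs}$). In
\cite{CM}, the integral of $\Delta$ is written as a Bregman distance plus a
correction term.

\begin{corollary}\label{cor-CM}
Assume \emph{(H)} with $\XXo=\R^d$ and $C=\{x\}$. Then $\omega\in\R^d$, and
\eqref{eq-pyth} is an equality for every $q\in\FF$.
\end{corollary}

\begin{proof}
For $q\in\FF$ we have
$\int_{\ZZ_1}uq\,dR=\br{\omega,x}-\int_{\ZZ_0}uq_0\,dR$. So the number
$I(q)-\int_{\ZZ_1}\Delta(q,u)\,dR$ does not depend on $q$. It lies in $[I_*,I(q)]$
for each $q\in\FF$, hence it equals $I_*$.
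\end{proof}

\subsection{Marginal constraints}
Let $\ZZ=\mathcal A\times\mathcal B$, and let $R$ be equivalent to a product
$\mu\otimes\nu$ of probability measures. We constrain the two marginals of $qR$,
together with $d$ arbitrary moments, to lie in a convex set. Thus the functions
$\yt$ are the sums $f(a)+g(b)+\sum_{k\le d}y_k\theta_k(a,b)$ with $f$ and $g$
bounded and measurable.

\begin{corollary}
Assume \emph{(H)}, that $\gs$ is strictly convex, and that some $q\in\FF$ takes
its values in $\inter D$. Then there are real measurable functions $f,g$ and a
vector $y\in\R^d$ such that
\[
 q_*(a,b)=\gamma'\Big(f(a)+g(b)+\sum_{k\le d}y_k\theta_k(a,b)\Big),
\]
whether or not the minimum is attained.
\end{corollary}

\begin{proof}
The function $h_0/(1+\sum_k|\theta_k|)$ belongs to $\MM$, so $\ZZ_1=\ZZ$ by Lemma
\ref{lem-frozen}. It is classical that the sums $f(a)+g(b)$ form a closed subspace
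of $L_0(\mu\otimes\nu)$, see \cite{RT}. Indeed, suppose that $f_n(a)+g_n(b)$
converges a.e. Choose $a_0$ such that $f_n(a_0)+g_n$ converges $\nu$-a.e., and
normalize by $f_n(a_0)=0$. Then $g_n$ converges a.e., and so does $f_n$.

The sum of a closed subspace and a finite dimensional subspace is closed. So the
function $u$ of Theorem \ref{thm-rep} has the announced form.
\end{proof}

\section{Comparison of the two extended problems}\label{sec-comp}

We return to the setting of \cite{Leo}: (A) holds, $\br{\YYo,\theta}\subset L$,
the set $\CCb$ of \eqref{pbc} is closed, and $\CC=\CCb\cap L_*$ meets $\dom I$.
Then $\CCh\subset\CCb$. Whenever Theorem \ref{thm-ext} applies, it shows that
$\inf(\pc)=\inf(\pbc)$ if and only if \eqref{pbc} has a solution in $\CCh$. In
that case $q_*=q_\diamond$.

\subsection{Qualified constraints}

\begin{proposition}\label{prop-Q}
We have $\CCh=\CCb\cap\dom\Ib$ in each of the following cases:
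\begin{enumerate}[(i)]
\item $\XXo=\R^d$ and $C$ meets the relative interior of $T\dom I$;
\item the norm dual of $L_*$ is $L$, $\CCb=\cl\CC$, and the norm interior of $\CC$
meets $\dom I$.
\end{enumerate}
\end{proposition}

Condition (Q1) implies (i). So this case of \cite[Theorems 4.7 and 5.6]{Leo} is
contained in Theorem \ref{thm-ext}.

\begin{proof}
One inclusion is clear. Let $\ell\in\CCb$ with $\Ib(\ell)<k$. By (F2), $\ell$ is
the limit of a net $(q_i)$ in $\{I\le k\}$. Fix $\delta\in(0,1)$.

\Part{(i)} Take $x_0\in C$ in the relative interior of $T\dom I$. Take a polytope
$P\subset\dom I$ such that $TP$ is a neighbourhood of $x_0$ in the affine hull of
$T\dom I$. For large $i$ there is $r_i\in P$ with
$Tr_i=x_0+\frac{1-\delta}{\delta}(T\ell-Tq_i)$. Then $(1-\delta)q_i+\delta r_i$ is
mapped by $T$ to $(1-\delta)T\ell+\delta x_0\in C$. Its entropy is at most
$\max(k,\max_PI)$, and its distance to $q_i$ is $O(\delta)$ uniformly in $i$. Hence
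$\ell\in\CCh$.

\Part{(ii)} Let $\CC$ contain the ball of radius $\rho$ around $r\in\dom I$, and
let $W$ be an open convex neighbourhood of $\ell$. The convex sets $\CC\cap W$ and
$\{I\le k\}\cap W$ both have $\ell$ in their closure. So $0$ is in the weak
closure, hence in the norm closure, of their difference. Take $f$ in the first set
and $q$ in the second with $\|q-f\|\le\delta\rho$. Then
\[
 (1-\delta)q+\delta r=(1-\delta)f+\delta\Big[r+\tfrac{1-\delta}{\delta}(q-f)\Big]\in\CC.
\]
Its entropy is at most $\max(k,I(r))$, and its distance to $q\in W$ is
$O(\delta)$. As $W$ and $\delta$ are arbitrary, $\ell\in\CCh$.
\end{proof}

\subsection{Two examples with a gap}
In both examples $\gs(t)=t\log t-t+1$, and $\ZZ$ carries a variable $a\ge0$ with
distribution $e^{-a}da$. Put $f_n=n^{-1}e^a\1_{\{n\le a\le n+1\}}$. Then
$\int f_n\,dR\to0$ and $\int af_n\,dR\to1$. For $g\in G$,
\[
 \int gf_n\,dR\le\int_{\{n\le a\le n+1\}}[\gs(f_n)+\gamma(g)]\,dR\longrightarrow1.
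\]
So $(f_n)$ is bounded in $L'$. Any cluster point $\sigma$ is singular and satisfies
$\br{a,\sigma}=1$ and $I^s(\sigma)\le1$. On the other hand $sa\in G$ for
$0\le s<1$, so every singular form satisfies
\begin{equation}\label{eq-cost}
 I^s(\ell^s)\ge\br{a,\ell^s}_+.
\end{equation}

\begin{example}[Two constraints]\label{ex-two}
Let $\ZZ=\{\partial\}\sqcup[0,\infty)$ and $R=\delta_\partial+e^{-a}da$, with
$a(\partial)=0$. Take $\theta=(\1_{[0,\infty)},\,\1_{\{\partial\}}+a)$ and
$C=(-\infty,0]\times[c,\infty)$, where $c>e$. The set $\CC$ of signed densities is
closed, meets $\dom I$ and has a nonempty norm interior. So (Q2) holds.

The elements of $\FF$ are the functions $t\1_{\{\partial\}}$ with $t\ge c$. Hence
\[
 q_*=c\1_{\{\partial\}},\qquad\inf(\pc)=c\log c-c+2.
\]
If $\ell\in\CCb\cap\dom\Ib$, then $\ell^a=t\1_{\{\partial\}}$ for some $t\ge0$,
since $\ell^s$ vanishes on bounded functions. By \eqref{eq-cost},
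$\Ib(\ell)\ge1+\gs(t)+(c-t)_+$. This bound is minimal only at $t=e$, and it is
reached by $\ell=e\1_{\{\partial\}}+(c-e)\sigma$. Hence
\[
 q_\diamond=e\1_{\{\partial\}}\ne q_*,\qquad\inf(\pbc)=c-e+2<\inf(\pc).
\]
So (Q2) alone is not sufficient. The set $\CCb$ allows singular forms carried by
the frozen set $[0,\infty)$, which no feasible sequence can approach.
\end{example}

\begin{example}[Infinitely many constraints, no frozen set]\label{ex-inf}
Let $\ZZ=[0,\infty)\times\{-1,1\}$, with points $(a,b)$, and
$R=e^{-a}da\otimes\frac12(\delta_{-1}+\delta_1)$. The functions $\yt$ are the sums
$f(a)+y(a+b)$ with $f$ bounded and $y\in\R$. We prescribe the first marginal
$e^{-a}da$ and the moment $\int(a+b)q\,dR=1+c$, where $\tanh1<c<1$.

The elements of $\FF$ are the functions $1+b\,\tau(a)$ with $|\tau|\le1$ and
$\int\tau\,dR=c$. Put $\eta(t)=\frac12[\gs(1+t)+\gs(1-t)]$, so that
$\eta'=\artanh$. By Jensen's inequality,
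\[
 q_*=1+cb,\qquad\inf(\pc)=\eta(c).
\]
This density is feasible, bounded and bounded away from $0$.

If $\ell\in\CCb\cap\dom\Ib$, then $\ell^a=1+b\,\tau(a)$ for some $\tau$. With
$t=\int\tau\,dR$, inequality \eqref{eq-cost} gives
$\Ib(\ell)\ge\eta(t)+(c-t)_+$. This bound is minimal only at $t=\tanh1$, and it is
reached by $\ell=(1+b\tanh1)+(c-\tanh1)\sigma$. Hence
\[
 q_\diamond=1+b\tanh1\ne q_*,\qquad\inf(\pbc)<\inf(\pc).
\]

The multiplier of Theorem \ref{thm-rep} is
\[
 u=\log(1+cb)=\lim_n\Big[\tfrac12\log(1-c^2)+(a+b-\min(a,n))\artanh c\Big].
\]
Suppose that any sequence $\varphi_n(a)+y_n(a+b)$, with $\varphi_n$ bounded, tends
to $u$ a.e. Comparing $b=1$ with $b=-1$ gives $y_n\to\artanh c>1$. So $I_\gamma$ is
infinite along the sequence from some rank on. The multiplier therefore cannot be
approached from the domain of the usual dual problem.
\end{example}

\end{document}
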